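\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dist}{dist}

\title{Gross Substitutes, Revealed Separability and Choice Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
I study which substitutable choice rules maximize a gross substitutes ($M^\natural$-concave) valuation. I show that choices can force such a valuation to be additively separable. The rule must then pass Tversky's acyclicity test, and this test is exact for a class of rules with two lists of applicants. I use these results to show that the general problem has no solution of the usual kind. For every capacity $q\ge2$, no finite list of axioms about individuals and menus characterizes the rationalizable rules, and deciding whether a completely specified rule is rationalizable is NP-complete. With $n$ individuals, only a $2^{-\Omega(n^q)}$ fraction of the substitutable rules are rationalizable.
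\end{abstract}

\section{Introduction}

Schools, hospitals and public employers take part in centralized markets through choice rules, which say whom they select from each pool of applicants. Stable and strategy-proof mechanisms are available when these rules satisfy the substitutes condition and the law of aggregate demand (Hatfield and Milgrom, 2005). The standard way to obtain both properties is to let the institution maximize a valuation that satisfies the gross substitutes condition of Kelso and Crawford (1982), also known as $M^\natural$-concavity (Fujishige and Tamura, 2006; Murota and Yokoi, 2015; Kojima, Tamura and Yokoo, 2018). Concave rewards for the representation of nested groups are of this form. So are the slot-specific priorities of Kominers and S\"onmez (2016) when all applicants are acceptable: give each position much more weight than the next.

This paper studies the converse question. \emph{Which substitutable choice rules maximize some gross substitutes valuation?} Characterizations are known on both sides of this class. Yokote, Hafalir, Kojima and Yenmez (2023) characterize the rules generated by the larger class of ordinally concave functions. \c Celebi (2023) characterizes the rules generated by a smaller class, the utilities that are separable in scores and diversity. To my knowledge, no characterization is known for gross substitutes valuations themselves. I show that there is none of the usual kind, already when the institution has two positions.

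\paragraph{Revealed Separability.} The method comes from \c Celebi (2023), who treats a choice rule as a complete set of revealed preference data and tests it for the cycles of Tversky (1964). There, the two separable factors are given in advance. A gross substitutes valuation comes with no such factors. I show that the rule can reveal them: if two sets of individuals disagree about a single pair of colleagues, the valuation must be additive across those sets. For a class of rules with two lists of applicants, Tversky's condition is then necessary and sufficient for rationalizability.

\paragraph{Axioms and Tests.} Next, I consider arbitrary substitutable rules with a fixed capacity $q\ge2$. No finite list of axioms characterizes the rationalizable ones, even if the axioms may quantify freely over individuals and menus. This result is unconditional. It leaves room for an infinite family of conditions that forbid cycles, such as those of Richter (1966) and Tversky (1964). I then prove that rationalizability is NP-complete when the whole rule is given. Unless $\mathrm{NP}=\mathrm{coNP}$, no family of conditions whose violations have short, efficiently checkable proofs can characterize it.

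\paragraph{The Number of Rationalizable Rules.} Finally, I show that failure is typical. With $n$ individuals there are $2^{\Omega(n^q)}$ substitutable rules of capacity $q$, and only $2^{O(n^{q-1}\log n)}$ of them are rationalizable.

\paragraph{Related Literature.} This paper belongs to the literature on the foundations of choice rules in matching (Echenique and Yenmez, 2015; Chambers and Yenmez, 2017). Yokoi (2019) studies substitutable choice under matroid constraints, which includes the maximization of valuated matroids. Recently, Echenique, Mekonnen and Yenmez (2026) identify the distributional preferences whose choice rules are path independent, and Imamura and Kawase (2026) give an ordinal identification result that takes $M^\natural$-concavity as a maintained assumption. I ask when that assumption is consistent with a rule. I claim no novelty for the bare existence of a substitutable rule that is not rationalizable. The contribution is Propositions \ref{p:lists}--\ref{p:count}.

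With two positions, gross substitutes valuations are essentially tree metrics. The closest technical work therefore concerns fitting trees to ordinal data (Kannan and Warnow, 1995). Shah and Farach-Colton (2006) prove that this is NP-hard when the data order all distances, or all three sides of every triangle. The idea that the midpoint of two leaves pins down a split of the tree is from that literature. A choice rule reveals only the longest side of each triangle, so their input is different, and I give a separate reduction.

Impossibility theorems for finite axiomatizations go back to Scott and Suppes (1958). Chen, Pruhs and Woeginger (2017) show that one-dimensional Euclidean preferences have infinitely many minimal obstructions. Mayhew, Newman and Whittle (2018) use a finite-state argument to rule out monadic second-order axioms for real-representable matroids, and I follow that strategy. The counting question is in the spirit of Echenique (2007).

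\section{Model}

There is a set $\I$ of $n$ individuals, and an institution with capacity $q\ge 2$. A \emph{menu} is a subset of $\I$. A \emph{choice rule} selects from every menu $I$ a set $C(I)\subseteq I$ with $|C(I)|=\min\{q,|I|\}$. It satisfies \emph{substitutes} if $i\in C(I)$ and $i\in J\subseteq I$ imply $i\in C(J)$. Such a rule is also path independent and satisfies the law of aggregate demand.

A valuation is a function $v:2^{\I}\to\mathbb R$. At prices $p\in\mathbb R^{\I}$, a set is demanded if it maximizes $v(I)-\sum_{i\in I}p_i$. The valuation satisfies \emph{gross substitutes} if, whenever some prices rise, the members of a demanded set whose prices are unchanged all belong to some set demanded at the new prices. This is equivalent to $M^\natural$-concavity (Fujishige and Yang, 2003; Murota, 2003).

\begin{defn}
A valuation $v$ rationalizes $C$ if, for every menu $I$ with $|I|\ge q$, the set $C(I)$ is the unique maximizer of $v$ among the $q$-element subsets of $I$. The rule $C$ is \textbf{rationalizable} if some gross substitutes valuation rationalizes it.
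\end{defn}

Only the values of $q$-element sets matter. I write $Sij$ for $S\cup\{i,j\}$, and $v(i,j)$ for $v(\{i,j\})$. I use three standard facts. For the first two, see Dress and Wenzel (1992) and Murota (2003, Chapter 6). The third is the theorem of Buneman (1974), applied after adding a large constant to $v$.

\begin{enumerate}
\item[(F1)] A real function $v$ on the $q$-element sets extends to a gross substitutes valuation if and only if, for every $S$ with $|S|=q-2$ and all distinct $i,j,k,l\notin S$, the largest of
\begin{equation}\label{e:three}
v(Sij)+v(Skl),\qquad v(Sik)+v(Sjl),\qquad v(Sil)+v(Sjk)
\end{equation}
is attained at least twice. I call this condition \eqref{e:three}.\footnote{One extension is $I\mapsto\max_{|J|=q}\{v(J)-\Lambda|I\triangle J|\}$ for large $\Lambda$. Under it, $C(I)$ is the best among all subsets of $I$, so building the capacity into the valuation gives the same class of rules. Breaking ties by a fixed priority also gives the same class, since adding a small additive term preserves \eqref{e:three}.}
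\item[(F2)] If $v$ satisfies \eqref{e:three} on pairs and $w$ is additive, then the function on $q$-element sets given by $J\mapsto\max\{v(P)+w(J\setminus P):P\subseteq J,\ |P|=2\}$ satisfies \eqref{e:three}.
\item[(F3)] For $q=2$, condition \eqref{e:three} holds if and only if there are a finite tree with edge lengths, \emph{locations} $\pi(i)$ in the tree and real \emph{scores} $s(i)$ such that
\[v(i,j)=\dist(\pi(i),\pi(j))+s(i)+s(j).\]
\end{enumerate}

In (F3), each edge of a rooted tree defines the group of individuals located beyond it, and a pair earns the length of the edge if exactly one of its members is in that group. Thus the institution adds scores and concave rewards for nested groups. The groups are not known to the analyst.

The \emph{table} of a rule lists the rejected individual in each menu of size $q+1$. A substitutable rule is determined by its table (Lemma \ref{l:table}), which has polynomial size for fixed $q$. All proofs not given in the text are in the Appendix.

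\section{Analysis}

\subsection{Revealed Separability}

I start with $q=2$. Write $z\succ_y w$ if $C(\{y,z,w\})=\{y,z\}$, that is, if the institution takes $z$ rather than $w$ as the colleague of $y$. Any rationalization then has $v(y,z)>v(y,w)$.

\begin{defn}
Let $X$ and $Y$ be disjoint sets that contain neither $u$ nor $w$. The pair $u,w$ \textbf{separates} $X$ from $Y$ if $w\succ_x u$ for all $x\in X$ and $u\succ_y w$ for all $y\in Y$.
\end{defn}

\begin{prop}\label{p:sep}
Suppose that $q=2$, a gross substitutes valuation $v$ rationalizes $C$, and some pair separates $X$ from $Y$. Then there are functions $\varphi$ and $\psi$ with $v(x,y)=\varphi(x)+\psi(y)$ for all $x\in X$ and $y\in Y$.
\end{prop}

\begin{proof}
The choices give $v(x,w)+v(y,u)>v(x,u)+v(y,w)$. By \eqref{e:three}, the left side equals $v(x,y)+v(u,w)$. Take $\varphi(x)=v(x,w)$ and $\psi(y)=v(y,u)-v(u,w)$.
\end{proof}

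Strict choices therefore force exact additivity. To turn this into a test, consider an institution that hires senior staff first, and whose need for two kinds of junior staff depends on the seniors it has hired. The definition is for any capacity.

\begin{defn}
In a \textbf{two-list rule}, individuals are either seniors or juniors, and both kinds are ordered by priority. Juniors are divided into lists $A$ and $B$. Every set $S$ of $q-1$ seniors has a ranking of the juniors that agrees with priority within each list. From a menu, the rule first takes up to $q$ seniors by priority.
\begin{itemize}
\item If one position remains, it goes to the best junior in the ranking of the set of seniors taken.
\item If two or more remain, the rule takes the best available member of each list, and fills the other positions with juniors by priority.
\end{itemize}
\end{defn}

When $q=2$, each senior has a ranking of their own. Call such a rule \emph{padded} if $A$ ends with a junior $a^*$, $B$ ends with juniors $b^*,b^{**}$, and every senior's ranking ends with $b^*,a^*,b^{**}$ in this order. Let $A^\circ$ and $B^\circ$ be the remaining members of the lists. I assume that these sets and the set of seniors are nonempty. The padding supplies the separating pairs.

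Define a relation $>_C$ on $A^\circ\times B^\circ$ by
\[(a,b')>_C(a',b)\quad\text{if some senior ranks $a$ above $b$ and $b'$ above $a'$.}\]
In addition, let $(a,b)>_C(a',b)$ if $a$ has priority over $a'$, and $(a,b)>_C(a,b')$ if $b$ has priority over $b'$. As in Tversky (1964) and \c Celebi (2023), a \emph{cycle} is a nonempty finite list of comparisons, with repetitions allowed, in which every junior appears equally often on the left and on the right.

\begin{prop}\label{p:lists}
Every two-list rule satisfies substitutes. A padded two-list rule with $q=2$ is rationalizable if and only if $>_C$ has no cycle.
\end{prop}

\begin{example}
Let $A^\circ=(a_1,a_2,a_3)$ and $B^\circ=(b_1,b_2,b_3)$. There are three seniors. Their rankings, without the padding, and one comparison revealed by each are
\[\begin{array}{ll}
b_1\,a_1\,b_2\,b_3\,a_2\,a_3,\qquad &(a_1,b_3)>_C(a_2,b_2),\\
b_1\,a_1\,a_2\,b_2\,a_3\,b_3, &(a_3,b_1)>_C(a_1,b_3),\\
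a_1\,a_2\,b_1\,b_2\,a_3\,b_3, &(a_2,b_2)>_C(a_3,b_1).
\end{array}\]
Each senior is more favorable to list $A$ than the one before, so the rule looks coherent. The three comparisons nevertheless form a cycle, and the rule is not rationalizable.
\end{example}

\subsection{Finite Axiomatizations}

One might hope to exclude such examples by adding a few axioms to substitutes. To make this precise, I use a broad notion of an axiom.

\begin{defn}
An \textbf{axiom} is a sentence built from the statements $i=j$, $i\in I$ and $i\in C(I)$ by logical connectives and by quantifiers over individuals and over menus.
\end{defn}

These are the sentences of monadic second-order logic. Substitutes, path independence and, for fixed $q$, the law of aggregate demand are axioms in this sense. A finite list of axioms is equivalent to a single one.

\begin{prop}\label{p:axiom}
Fix $q\ge2$.
\begin{enumerate}
\item[(i)] For every $m\ge1$, there is a substitutable rule on $4m+q+8$ individuals that is not rationalizable, although its restriction to any set of fewer than $m$ individuals is rationalizable.
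\item[(ii)] No axiom is satisfied by exactly the rationalizable rules among the substitutable rules of capacity $q$.
\end{enumerate}
\end{prop}

The proof uses Tversky cycles to make a rule compare two integers. The choices reveal positive numbers $x$ and $y$ with $mx<y<m'x$, and the rule is rationalizable exactly when $m<m'$. On this family, an axiom can do no more than a finite automaton, which cannot compare $m$ with $m'$.

\subsection{Testing Rationalizability}

The absence of cycles is not a single axiom, but it can be tested by linear programming. Proposition \ref{p:lists} therefore suggests that some richer family of cycles might characterize rationalizability in general. The next result is an obstacle to every such attempt.

\begin{prop}\label{p:np}
Fix $q\ge2$. Given the table of a substitutable rule of capacity $q$, deciding whether the rule is rationalizable is NP-complete.
\end{prop}

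Suppose that rationalizability were equivalent to the absence of some kind of violation that can be written down and checked in time polynomial in the size of the table. Then the problem would belong to coNP, and Proposition \ref{p:np} would give $\mathrm{NP}=\mathrm{coNP}$.

Hardness does not come from missing observations, since the whole rule is known. It comes from the instances of \eqref{e:three} in which the choices do not reveal which two sums are equal. In the reduction, one such instance encodes each Boolean variable, and a chain of Tversky comparisons encodes each clause.

\subsection{The Number of Rationalizable Rules}

The rules used so far are special. The last result shows that their failure to be rationalizable is not.

\begin{prop}\label{p:count}
Fix $q\ge2$. On $n$ individuals, there are at least $2^{\Omega(n^q)}$ substitutable rules of capacity $q$, and at most $2^{O(n^{q-1}\log n)}$ of them are rationalizable.
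\end{prop}

A substitutable rule can make an independent decision for each of a positive fraction of the $q$-element sets. The equalities in \eqref{e:three} leave a gross substitutes valuation with far fewer degrees of freedom.

\section{Conclusion}

Gross substitutes valuations are the usual source of substitutable choice rules, but they generate a vanishing fraction of them. The rules that they generate must pass an additive separability test whose factors are revealed by choice. The test is exact for padded two-list rules with two positions. In general, for every capacity of at least two, rationalizability has no finite axiomatization and is NP-complete. Characterizations such as those of \c Celebi (2023) and Yokote et al.\ (2023) avoid this difficulty by fixing the groups in advance or by weakening concavity to an ordinal condition. The results here show that some such change is needed.

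\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

B\"uchi, J.R., 1960. Weak second-order arithmetic and finite automata. Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 6, 66--92.

Buneman, P., 1974. A note on the metric properties of trees. Journal of Combinatorial Theory B 17, 48--50.

\c Celebi, O., 2023. Diversity preferences, affirmative action and choice rules. arXiv:2310.14442.

Chambers, C.P., Yenmez, M.B., 2017. Choice and matching. American Economic Journal: Microeconomics 9, 126--147.

Chen, J., Pruhs, K.R., Woeginger, G.J., 2017. The one-dimensional Euclidean domain: finitely many obstructions are not enough. Social Choice and Welfare 48, 409--432.

Dress, A.W.M., Wenzel, W., 1992. Valuated matroids. Advances in Mathematics 93, 214--250.

Echenique, F., 2007. Counting combinatorial choice rules. Games and Economic Behavior 58, 231--245.

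Echenique, F., Mekonnen, T., Yenmez, M.B., 2026. Distributional preferences for market design. arXiv:2602.08035.

Echenique, F., Yenmez, M.B., 2015. How to control controlled school choice. American Economic Review 105, 2679--2694.

Fishburn, P.C., 1970. Utility Theory for Decision Making. Wiley.

Fujishige, S., Tamura, A., 2006. A general two-sided matching market with discrete concave utility functions. Discrete Applied Mathematics 154, 950--970.

Fujishige, S., Yang, Z., 2003. A note on Kelso and Crawford's gross substitutes condition. Mathematics of Operations Research 28, 463--469.

Hatfield, J.W., Milgrom, P.R., 2005. Matching with contracts. American Economic Review 95, 913--935.

Imamura, K., Kawase, Y., 2026. Stable and fair random allocations in a two-sided discrete-concave market. arXiv:2606.18574.

Kannan, S.K., Warnow, T.J., 1995. Tree reconstruction from partial orders. SIAM Journal on Computing 24, 511--519.

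Kelso, A.S., Crawford, V.P., 1982. Job matching, coalition formation, and gross substitutes. Econometrica 50, 1483--1504.

Kojima, F., Tamura, A., Yokoo, M., 2018. Designing matching mechanisms under constraints: an approach from discrete convex analysis. Journal of Economic Theory 176, 803--833.

Kominers, S.D., S\"onmez, T., 2016. Matching with slot-specific priorities: theory. Theoretical Economics 11, 683--710.

Mayhew, D., Newman, M., Whittle, G., 2018. Yes, the ``missing axiom'' of matroid theory is lost forever. Transactions of the American Mathematical Society 370, 5907--5929.

Murota, K., 2003. Discrete Convex Analysis. SIAM.

Murota, K., Yokoi, Y., 2015. On the lattice structure of stable allocations in a two-sided discrete-concave market. Mathematics of Operations Research 40, 460--473.

Richter, M.K., 1966. Revealed preference theory. Econometrica 34, 635--645.

Scott, D., 1964. Measurement structures and linear inequalities. Journal of Mathematical Psychology 1, 233--247.

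Scott, D., Suppes, P., 1958. Foundational aspects of theories of measurement. Journal of Symbolic Logic 23, 113--128.

Shah, R., Farach-Colton, M., 2006. On the complexity of ordinal clustering. Journal of Classification 23, 79--102.

Tversky, A., 1964. Finite additive structures. Michigan Mathematical Psychology Program.

Yokoi, Y., 2019. Matroidal choice functions. SIAM Journal on Discrete Mathematics 33, 1712--1724.

Yokote, K., Hafalir, I.E., Kojima, F., Yenmez, M.B., 2023. Rationalizing path-independent choice rules. arXiv:2303.00892.

\endgroup

\appendix
\section{Proofs}

\subsection{Two Lemmas}

\begin{lem}\label{l:table}
A substitutable rule $C$ is determined by its table. If $C(I)$ is the unique maximizer of $v$ in every menu $I$ of size $q+1$, then $v$ rationalizes $C$.
\end{lem}

\begin{proof}
If $i\in I\setminus C(I)$, then by substitutes $i$ is rejected from $C(I)\cup\{i\}$. Conversely, an individual rejected from a subset of $I$ is rejected from $I$. Hence the table determines $C$.

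Now let $J$ maximize $v$ among the $q$-element subsets of $I$. For each $i\in I\setminus J$, the set $J$ is a maximizer in $J\cup\{i\}$, so $i$ is rejected from that menu and therefore from $I$. Thus $C(I)=J$.
\end{proof}

The second lemma transfers results from two positions to $q$ positions. Let $C$ be a substitutable rule of capacity two on $\I$. Add a set $Z$ of $q-2$ new individuals, and fix a priority order on $Z\cup\I$ with $Z$ on top. Let $T(I)$ consist of the $q-2$ highest members of $I$, or of all of $I$ if it is smaller. Then $I\setminus T(I)\subseteq\I$, and I define
\[C^q(I)=T(I)\cup C(I\setminus T(I)).\]

\begin{lem}\label{l:lift}
The rule $C^q$ has capacity $q$ and satisfies substitutes. It is rationalizable if and only if $C$ is.
\end{lem}

\begin{proof}
The capacity is clear. If $J\subseteq I$, then $T(I)\cap J\subseteq T(J)$, and so $J\setminus T(J)\subseteq I\setminus T(I)$. Substitutes for $C^q$ follows from substitutes for $C$.

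If a gross substitutes valuation $v$ rationalizes $C^q$, then $(i,j)\mapsto v(Zij)$ satisfies \eqref{e:three} and rationalizes $C$. Conversely, let $v$ be as in (F3) and rationalize $C$. Give the members of $Z$ arbitrary locations and scores. Let $w$ be additive, with weights that strictly increase with priority, and apply (F2) to $v$ and $\Lambda w$. For large $\Lambda$, maximizing the resulting function in $I$ assigns $T(I)$ to the additive part and $C(I\setminus T(I))$ to $v$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lists}}

\textbf{Substitutes.} It is enough to remove one individual $j\ne i$ from a menu in which $i$ is chosen. A chosen senior remains chosen. Suppose that $i$ is a junior, and let $r\ge1$ be the number of positions left after the seniors are taken. Call the best available member of a list its \emph{head}.

If $j$ is a senior, then $r$ rises by one. When $r=1$, the junior $i$ is a head and is therefore chosen with two positions. When $r\ge2$, the set of chosen juniors grows with $r$.

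If $j$ is a junior, then $r$ and the set of seniors are unchanged, and the case $r=1$ is immediate. Let $r\ge2$. A head remains a head. Otherwise $i$ is among the $r-\ell$ best juniors who are not heads, where $\ell$ is the number of lists present. Removing $j$ shrinks the set of such juniors and does not raise $\ell$, so $i$ is still chosen.

\medskip\noindent
For the second statement, I use the theorem of Tversky (1964) and Scott (1964); see Fishburn (1970, Theorem 4.1). A relation on a finite product $A^\circ\times B^\circ$ has no cycle if and only if there are functions $\lambda$ and $\rho$ such that
\begin{equation}\label{e:add}
(a,b')>_C(a',b)\ \Longrightarrow\ \lambda(a)+\rho(b')>\lambda(a')+\rho(b).
\end{equation}

\medskip\noindent\textbf{Necessity.} Let $K$ be the set of seniors. The pair $a^*,b^{**}$ separates $A^\circ$ from $K\cup B^\circ$, and the pair $a^*,b^*$ separates $A^\circ\cup K$ from $B^\circ$. By Proposition \ref{p:sep}, a gross substitutes rationalization has
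\[v(k,a)=\varphi(k)+\lambda(a),\qquad v(k,b)=\psi(k)+\rho(b)\]
for all $k\in K$, $a\in A^\circ$ and $b\in B^\circ$. If $k$ ranks $a$ above $b$ and $b'$ above $a'$, then adding $v(k,a)>v(k,b)$ and $v(k,b')>v(k,a')$ gives \eqref{e:add}. Since rankings agree with priority within each list, $\lambda$ and $\rho$ strictly increase with priority. This gives \eqref{e:add} for the remaining comparisons.

\medskip\noindent\textbf{Sufficiency.} Let $\lambda$ and $\rho$ satisfy \eqref{e:add}. They strictly increase with priority. For each senior $k$, there is a threshold $t_k$ such that $\lambda(a)-\rho(b)>t_k$ if $k$ ranks $a$ above $b$, and $\lambda(a)-\rho(b)<t_k$ otherwise. Take $t>\max_k|t_k|$ and set
\[\lambda(a^*)=-W,\qquad\rho(b^*)=-W+t,\qquad\rho(b^{**})=-W-t.\]
For large $W$, these properties now hold on all of $A$ and $B$.

Use the tree $[-M,M]$ in (F3). Locate $A$ at $-M$ with scores $\lambda$, $B$ at $M$ with scores $\rho$, and senior $k$ at $-t_k/2$. Then $v(k,a)-v(k,b)=\lambda(a)-\rho(b)-t_k$, so $v(k,\cdot)$ represents the ranking of $k$. Choose $M$ so large that every pair of juniors from different lists is better than every pair from the same list. Finally, give the seniors scores $H,2H,\dots$ in increasing order of priority. For large $H$, the valuation takes seniors first and by priority, so it rationalizes $C$. \qed

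\subsection{Proof of Proposition \ref{p:axiom}}

For $m,m'\ge1$, let $M=m+m'$. Define a padded two-list rule $C_{m,m'}$ of capacity two with $A^\circ=(a_0,\dots,a_M)$ and $B^\circ=(b_1,b_2,b_3,b_4)$. The seniors are $k_1,\dots,k_M,k',k''$, in this order of priority. Their rankings, without the padding, are
\[\begin{array}{ll}
k_t\ \ (t\le m): & a_0\cdots a_{t-1}\ b_1\,b_2\ a_t\cdots a_M\ b_3\,b_4,\\
k_t\ \ (t> m): & a_0\cdots a_{t-2}\ b_1\ a_{t-1}\,a_t\ b_2\ a_{t+1}\cdots a_M\ b_3\,b_4,\\
k': & b_1\,b_2\,b_3\ a_0\cdots a_m\ b_4\ a_{m+1}\cdots a_M,\\
k'': & b_1\,b_2\ a_0\cdots a_m\ b_3\ a_{m+1}\cdots a_{M-1}\ b_4\ a_M.
\end{array}\]
There are $2M+10$ individuals.

\begin{lem}\label{l:compare}
The rule $C_{m,m'}$ is rationalizable if and only if $m<m'$. Moreover, $C_{m,m}$ becomes rationalizable when any one of $k_1,\dots,k_m$ is deleted.
\end{lem}

\begin{proof}
Given $\lambda$ and $\rho$, write $g_t=\lambda(a_{t-1})-\lambda(a_t)$, $x=\rho(b_1)-\rho(b_2)$ and $y=\rho(b_3)-\rho(b_4)$. If \eqref{e:add} holds, then $x>0$, and the four kinds of senior give
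\[g_t>x\ \ (t\le m),\qquad g_t<x\ \ (t>m),\qquad \sum_{t\le m}g_t<y,\qquad y<\sum_{t>m}g_t.\]
Hence $mx<y<m'x$, and $m<m'$.

Conversely, let $m<m'$ and $\eta=1/(4M+4)$. Set $g_t=1+\eta$ for $t\le m$ and $g_t=1-\eta$ for $t>m$. Set $x=1$ and $y=m'(1-\eta)-\eta$, and let $\rho(b_2)-\rho(b_3)$ be very large. Then $y>\sum_{t\le m}g_t$. To verify \eqref{e:add}, it is enough to obtain each senior's ranking by adding a constant to $\rho$ and sorting all juniors by value.
\begin{itemize}
\item For $k_t$, center the interval between $b_1$ and $b_2$ on the interval between $a_{t-1}$ and $a_t$. Their lengths differ by $\eta$ in the required direction.
\item For $k'$, place $b_4$ just below $a_m$. Then $b_3$ lies above $a_0$.
\item For $k''$, place $b_3$ at $\lambda(a_m)-\eta/2$. Then $b_4$ lies at $\lambda(a_M)+\eta/2$.
\end{itemize}
In each case the other two members of $B^\circ$ lie outside the range of $\lambda$, on the required side. Proposition \ref{p:lists} applies.

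If $m=m'$ and $k_t$ is deleted for some $t\le m$, use the same numbers but change $g_t$ to $1/2$. Then $y-\sum_{s\le m}g_s=1/2-2m\eta>0$, and the same placements work for the remaining seniors.
\end{proof}

\textbf{Part (i).} The rule $C_{m,m}^q$ has $4m+q+8$ individuals. By Proposition \ref{p:lists} and Lemmas \ref{l:lift} and \ref{l:compare}, it is substitutable and not rationalizable. A set of fewer than $m$ individuals omits some $k_t$ with $t\le m$. Deleting that senior leaves a rationalizable rule, and every restriction of a rationalizable rule is rationalizable.

\medskip
\textbf{Part (ii).} I use B\"uchi's (1960) theorem: a set of finite binary words is recognized by a finite automaton if it is defined by a sentence that quantifies over positions and sets of positions, and refers to the order of the positions and to their letters.

Associate $C^q_{m,m'}$ with the word $0^m1^{m'}$. Position $t$ supplies the individuals $a_t$ and $k_t$, and there are $q+8$ other individuals. A menu is therefore coded by two sets of positions and $q+8$ bits. For the priority order in Lemma \ref{l:lift}, take $Z$, then the seniors, then $A$, then $B$, each in its own order.

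The priorities and the relation ``senior $k$ ranks $z$ above $w$'' can be read from the display above using only the order of the positions and their letters, because $m$ is the last position with letter $0$. The formulas that do so are independent of $m$ and $m'$. By the definitions of a two-list rule and of $C^q$, the statement $i\in C^q_{m,m'}(I)$ is then also expressed by a fixed formula about the word. Consequently, every axiom translates into a sentence about words that holds in $0^m1^{m'}$ exactly when $C^q_{m,m'}$ satisfies the axiom.

If an axiom characterized rationalizability, Lemmas \ref{l:lift} and \ref{l:compare} would give a finite automaton that recognizes $\{0^m1^{m'}:1\le m<m'\}$. No such automaton exists. It would be in the same state after $0^m$ and $0^{\tilde m}$ for some $1\le m<\tilde m$, and yet it must accept $0^m1^{\tilde m}$ and reject $0^{\tilde m}1^{\tilde m}$. \qed

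\subsection{Proof of Proposition \ref{p:np}}

The problem is in NP. A certificate names two largest sums in each instance of \eqref{e:three}. Given the certificate, condition \eqref{e:three} and the table form a polynomial-size system of linear equations and inequalities, some of them strict, in the values of the $q$-element sets. By (F1) and Lemma \ref{l:table}, the rule is rationalizable exactly when the system is feasible for some certificate.

By Lemma \ref{l:lift}, it is enough to prove hardness for $q=2$. Let $\Phi$ be a 3-SAT formula in which every clause contains three distinct variables. I construct a function $d$ of the form (F3) with a few prescribed ties. Breaking those ties defines a rule that is rationalizable if and only if $\Phi$ is satisfiable.

\paragraph{The tree.} Take the segment $[-100,100]$, called the \emph{spine}. For each variable $i$, attach at $0$ a segment of length $8$, called \emph{stem} $i$. The \emph{level} of a point is its distance from the spine. Any two points are within distance $200$. The \emph{height} $h(z)$ of an individual is the score $s(z)$ plus the level of $\pi(z)$. Let
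\[d(y,z)=\dist(\pi(y),\pi(z))+s(y)+s(z),\qquad u_y(z)=d(y,z)-s(y).\]
There are three kinds of individuals.

\paragraph{Core individuals.} In the table below, $i$ ranges over variables, $j$ over clauses, and $k\in\{1,2,3\}$.
\begin{center}
\begin{tabular}{lll}
\toprule
Individual & Location & Height\\
\midrule
$L$, $a_{j0}$ & $-100$ & parameters near $0$\\
$R$, $b_{j0}$ & $100$ & parameters near $0$\\
$\alpha_i$ & tip of stem $i$ & parameter near $0$\\
$\delta_i$ & tip of stem $i$ & parameter near $8$\\
$\beta_i$ & $0$ & parameter near $0$\\
$\gamma_i$ & $-4$ & $h(\alpha_i)+h(\beta_i)-h(\delta_i)-4$\\
$a_{jk}$ & $-100$ & $h(a_{j0})+\sigma_{jk}$\\
$b_{jk}$ & $100$ & $h(b_{j0})-\sigma_{jk}$\\
\bottomrule
\end{tabular}
\end{center}
The parameters are numbered $1,2,\dots$, and parameter $t$ equals the listed integer plus $10^{-t}$. For a literal $\ell$ on variable $i$, let $(e_\ell,f_\ell)=(\alpha_i,\beta_i)$ if $\ell$ is positive, and $(e_\ell,f_\ell)=(\beta_i,\alpha_i)$ if it is negative. Put $\Delta_\ell=h(e_\ell)-h(\delta_i)$. The number $\sigma_{jk}$ is the sum of $\Delta_\ell$ over the first $k$ literals of clause $j$, and $\sigma_{j0}=0$.

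All core scores lie in $[-25,25]$. Each core height is an integer plus a combination of parameters with coefficients in $\{-1,0,1\}$. These combinations are different for different core individuals. The choice of parameters has the following consequence.
\begin{enumerate}
\item[(G)] An integer combination of parameters with coefficients in $[-4,4]$ is an integer only if all its coefficients are zero.
\end{enumerate}

\paragraph{Seniors.} Seniors have the distinct scores $1000,2000,\dots$. Each comes with two \emph{tests}. In the rows for $p_{jk}$ and $p'_{jk}$, the literal $\ell$ is the $k$th literal of clause $j$, and $i$ is its variable.
\begin{center}\small
\begin{tabular}{llll}
\toprule
Senior & Location & Near & Tests\\
\midrule
$p_i$ & level $\frac12[h(\delta_i)-h(\beta_i)]$ of stem $i$ & $4$ & $\alpha_i\succ\gamma_i$,\quad $\beta_i\succ\delta_i$\\[2pt]
$p_{jk}$ & $\frac12[h(\delta_i)-h(a_{j,k-1})-100]$ & $-50+4k$ & $a_{jk}\succ e_\ell$,\quad $\delta_i\succ a_{j,k-1}$\\[2pt]
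$p'_{jk}$ & $\frac12[h(b_{j,k-1})-h(\gamma_i)+96]$ & $50+4k$ & $b_{jk}\succ f_\ell$,\quad $\gamma_i\succ b_{j,k-1}$\\[2pt]
$p''_j$ & $\frac12[h(b_{j3})-h(a_{j0})]$ & $12$ & $a_{j0}\succ b_{j3}$,\quad $b_{j0}\succ a_{j3}$\\
\bottomrule
\end{tabular}
\end{center}
Each senior is within $1/4$ of the number in the third column. The locations are chosen so that $u_p(z)=u_p(w)$ for both tests $z\succ w$ of senior $p$. This follows by substitution, using $h(f_\ell)=h(\gamma_i)+4-\Delta_\ell$ for $p'_{jk}$. No pair of individuals occurs in two tests.

\paragraph{Markers.} The \emph{cuts} are the points $-70,-20,-2,5,80$ of the spine and the points at levels $2$ and $6$ of each stem. Number them $1,2,\dots$. At cut $t$, place one marker on each side, at distance $1$ and with score $-1000t$. No individual is located at a cut, and the tree does not branch at one.

\begin{clm}\label{c:ties}
For distinct $y,z,w$, we have $d(y,z)=d(y,w)$ only if $y$ is a senior and $z,w$ form one of its tests.
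\end{clm}

\begin{proof}
A tie requires $|s(z)-s(w)|\le200$. So either $z$ and $w$ are the two markers of one cut, or both are core individuals. The first case would require $y$ to be located at the cut. Consider the second, and write $\equiv$ for equality modulo $1$.

If $y$ is not a senior, its distances to core individuals are integers. Then $u_y(z)\equiv h(z)$ and $u_y(w)\equiv h(w)$, so (G) excludes a tie.

Let $y$ be a senior, and let $\xi$ be its coordinate on the spine or its level on a stem. Then $u_y(z)\equiv h(z)+\xi$ for core individuals on its lower side, meaning to its left on the spine or off its stem. On the other side, $u_y(z)\equiv h(z)-\xi$. By (G), there is no tie within one side. A tie between $z$ on the lower side and $w$ on the upper side requires $h(w)-h(z)\equiv2\xi$. By (G) again, the two expressions have the same coefficient on every parameter. There are four cases.
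\begin{itemize}
\item If $y=p_i$, then $w$ is $\alpha_i$ or $\delta_i$. The coefficients identify $z$ as $\gamma_i$ or $\beta_i$, respectively.
\item If $y=p_{jk}$, the coefficient of $h(a_{j0})$ forces $z=a_{jt}$ for some $t$. Then $h(w)\equiv h(\delta_i)+\sigma_{jt}-\sigma_{j,k-1}$. This expression contains no parameter of a clause, or of $L$ or $R$, so $w$ belongs to a single variable. It always involves variable $i$, and it involves a second variable unless $t\in\{k-1,k\}$. These two values of $t$ give the two tests.
\item If $y=p'_{jk}$, the coefficient of $h(b_{j0})$ forces $w=b_{jt}$. Then $h(z)\equiv h(\gamma_i)+\sigma_{j,k-1}-\sigma_{jt}$, and the same argument gives $t\in\{k-1,k\}$.
\item If $y=p''_j$, then $w=b_{jt}$ and $z=a_{jt'}$, with $\sigma_{jt}+\sigma_{jt'}\equiv\sigma_{j3}$. The three literals have distinct variables, so $\{t,t'\}=\{0,3\}$.\qedhere
\end{itemize}
\end{proof}

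\paragraph{The rule.} Order all pairs of individuals by $d$. Break ties so that $\{p,z\}$ is above $\{p,w\}$ for each test $z\succ w$ of each senior $p$, and otherwise arbitrarily. This is possible because no pair $\{p,z\}$ takes part in two of these requirements. Let $C$ choose the highest pair in each menu with at least two members. Its table can be computed in polynomial time.

\begin{clm}
The rule $C$ satisfies substitutes.
\end{clm}

\begin{proof}
Suppose that $C(I)=\{x,y\}$, $x\in J\subseteq I$, and $C(J)=\{z,w\}$ does not contain $x$. Then $y\notin J$, so the four individuals are distinct. By \eqref{e:three}, after possibly exchanging $z$ and $w$,
\[d(x,y)+d(z,w)\le d(y,w)+d(x,z).\]
The two choices give $d(x,y)\ge d(y,w)$ and $d(z,w)\ge d(x,z)$, so both are equalities. By Claim \ref{c:ties}, the pair $x,w$ is a test of both $y$ and $z$, which is a contradiction.
\end{proof}

\begin{clm}
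If $C$ is rationalizable, then $\Phi$ is satisfiable.
\end{clm}

\begin{proof}
Let a gross substitutes valuation $v$ rationalize $C$. A senior is always chosen from a menu with two core individuals, because of its high score. So each test $z\succ w$ of $p$ gives $v(p,z)>v(p,w)$.

An individual who is not a marker is always chosen from a menu with the two markers of a cut, together with the more distant marker. Hence these markers separate the non-markers on the two sides of the cut. By Proposition \ref{p:sep}, if non-markers $y,y'$ are on one side of a cut and non-markers $z,z'$ are on the other, then
\begin{equation}\label{e:cut}
v(y,z)-v(y,z')=v(y',z)-v(y',z').
\end{equation}
Write $\rho(z)=v(L,z)$ and $\lambda(z)=v(R,z)$. For a literal $\ell$ on variable $i$, put
\[E(\ell)=\rho(e_\ell)+\lambda(f_\ell)-\rho(\delta_i)-\lambda(\gamma_i).\]

\emph{Clauses.} Add the two tests of each senior of clause $j$, and use \eqref{e:cut} to replace the senior by $L$ or $R$. The cuts used are $-70$ and $-20$ for $p_{jk}$, then $5$ and $80$ for $p'_{jk}$, and $-70$ and $80$ for $p''_j$. This gives, respectively,
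\begin{align*}
\lambda(a_{jk})-\lambda(a_{j,k-1})&>\rho(e_\ell)-\rho(\delta_i),\\
\rho(b_{jk})-\rho(b_{j,k-1})&>\lambda(f_\ell)-\lambda(\gamma_i),\\
\lambda(a_{j0})-\lambda(a_{j3})+\rho(b_{j0})-\rho(b_{j3})&>0.
\end{align*}
When the seven inequalities are added, the terms in $a_{jk}$ and $b_{jk}$ cancel. The sum of $E(\ell)$ over the literals of the clause is therefore negative, and some literal of the clause has $E(\ell)<0$.

\emph{Variables.} Fix a variable and drop its subscript. Applying \eqref{e:cut} at level $6$, at level $2$ and at the point $-2$ gives
\begin{align*}
v(p,\alpha)-v(p,\delta)&=\rho(\alpha)-\rho(\delta),\\
v(p,\beta)-v(p,\gamma)&=v(\alpha,\beta)-v(\alpha,\gamma),\\
v(\alpha,\gamma)&=\rho(\alpha)+\lambda(\gamma)-v(L,R).
\end{align*}
By the tests of $p$, the left sides of the first two lines have a positive sum. Together with \eqref{e:three} for $\alpha,\beta,L,R$, this yields
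\[\rho(\delta)+\lambda(\gamma)<v(\alpha,\beta)+v(L,R)\le\max\{\rho(\alpha)+\lambda(\beta),\ \rho(\beta)+\lambda(\alpha)\}.\]
So at least one of the two literals of each variable has $E(\ell)>0$. There is thus an assignment that makes every literal with $E(\ell)<0$ true, and it satisfies $\Phi$.
\end{proof}

\begin{clm}
If $\Phi$ is satisfiable, then $C$ is rationalizable.
\end{clm}

\begin{proof}
Fix a satisfying assignment and a small $\varepsilon>0$. I change locations and scores by $O(\varepsilon)$, so that every strict comparison under $d$ is preserved and every test is passed strictly. By Claim \ref{c:ties}, the new function then generates the table of $C$. By (F1), (F3) and Lemma \ref{l:table}, this proves the claim.

The \emph{margin} of a test $z\succ w$ of $p$ is $u_p(z)-u_p(w)$. Initially all margins are zero. Moving a senior a short distance raises one of its two margins and lowers the other by the same amount. It is therefore enough to make the sum of each senior's margins positive and $O(\varepsilon)$, and then to move the senior until the two are equal.

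Move $\beta_i$ along the spine to $\tau_i=\varepsilon$ if variable $i$ is true, and to $\tau_i=-\varepsilon$ if it is false. Raise the score of $\gamma_i$ by $\varepsilon/2$. The margins of $p_i$ now sum to $\varepsilon-\varepsilon/2>0$.

For a literal $\ell$ on variable $i$, let $\mu_\ell$ be the resulting change in $u_p(e_\ell)-u_p(\delta_i)$ for seniors $p$ on the left part of the spine. Let $\nu_\ell$ be the change in $u_p(f_\ell)-u_p(\gamma_i)$ for seniors on the right part. Then
\[(\mu_\ell,\nu_\ell)=\begin{cases}(0,\ -\tau_i-\varepsilon/2)&\text{if $\ell$ is positive,}\\(\tau_i,\ -\varepsilon/2)&\text{if $\ell$ is negative.}\end{cases}\]
Thus $\mu_\ell+\nu_\ell$ equals $-3\varepsilon/2$ for a true literal and $\varepsilon/2$ for a false one.

Let $\theta=\varepsilon/20$. Add to the score of $a_{jk}$ the sum of $\mu_\ell+\theta$ over the first $k$ literals of clause $j$, and add to the score of $b_{jk}$ the corresponding sum of $\nu_\ell+\theta$. The margins of each $p_{jk}$ and of each $p'_{jk}$ then sum to $\theta>0$. Since clause $j$ has a true literal, the margins of $p''_j$ sum to
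\[-\sum_{\ell\text{ in clause }j}(\mu_\ell+\nu_\ell)-6\theta\ \ge\ \frac{\varepsilon}{2}-\frac{3\varepsilon}{10}>0.\qedhere\]
\end{proof}

The last three claims complete the reduction. \qed

\subsection{Proof of Proposition \ref{p:count}}

\textbf{Lower bound.} Put $m=\lfloor n/4\rfloor$ individuals in each list, and let the other $n-2m$ be seniors. Each set $S$ of $q-1$ seniors can merge the two lists in $\binom{2m}{m}\ge2^m$ ways, independently of the other sets. The menus $S\cup\{a,b\}$ reveal the ranking of $S$, so different choices give different rules. By Proposition \ref{p:lists}, all of them satisfy substitutes. Their number is at least
\[2^{m\binom{n-2m}{q-1}}=2^{\Omega(n^q)}.\]

\textbf{Upper bound.} Any two $q$-element subsets of a menu of size $q+1$ have the form $Sij$ and $Sik$ with $|S|=q-2$. By Lemma \ref{l:table}, a substitutable rule rationalized by $v$ is therefore determined by the signs of the differences $v(Sij)-v(Sik)$.

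Fix $S$. By (F1) and (F3), the function $(i,j)\mapsto v(Sij)$ is the path-length function of a binary tree whose leaves are the individuals outside $S$, where lengths may be zero and the edges at the leaves may have any real length. There are at most $(2n)^n$ shapes for this tree, each with at most $2n$ edges. For a given shape, the differences are at most $n^3$ linear forms in the edge lengths. Now $N$ linear forms in $D$ variables have at most $\sum_{t\le D}\binom Nt2^t\le(2N+1)^D$ sign patterns. So there are at most
\[(2n)^n(2n^3+1)^{2n}=2^{O(n\log n)}\]
patterns for each $S$. Multiplying over the $\binom n{q-2}$ sets $S$ gives $2^{O(n^{q-1}\log n)}$. \qed

\end{document}
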